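# Which Sensor Deployment Gets the Most Information from a Correlated Random Field?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximum mutual information between a planar Gaussian Matérn field and its noisy point measurements is studied over all sensor deployments of a given density. No periodicity or minimum spacing is assumed. For every smoothness parameter, the triangular lattice is shown to attain the exact maximum per sensor in the large-area limit in the following cases: at every density when the signal-to-noise ratio (SNR) is below a positive threshold, and at every SNR when the density is sufficiently high or sufficiently low. Any other deployment loses information in proportion to its number of defects plus its squared strain. The proof extends the recently established universal optimality of the triangular lattice from pair energies to the log-determinant. As the density $\mu$ grows, the largest information per unit area is asymptotic to an explicit multiple of $\mu^{1/(\nu+1)}$, where $\nu$ is the smoothness. Random deployment attains this leading term but is strictly suboptimal.

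## I. Introduction

Sung, Poor and Yu [1] asked how much information a sensor network of given coverage and density can obtain about a two-dimensional correlated field. They computed information rates for sensors on a square lattice, using a discrete autoregression fitted to Whittle's field, and conjectured similar scaling for randomly placed sensors.

The positions of the sensors are themselves a design choice. A fundamental limit must therefore hold for every deployment, including irregular and clustered ones. Finding it means maximizing a log-determinant, which couples all the sensors, over all planar point sets. This paper solves that problem for Matérn fields, including Whittle's, outside an intermediate range of densities. The excluded range is empty at low SNR.

### A. The Approach and Summary of Results

We measure the distance of a configuration from a triangular crystal by a defect functional. Suitable pair energies exceed their lattice value by at least a multiple of this functional. Isotropic many-body energies deviate from their lattice value by at most a multiple of it. These two bounds suffice when the log-determinant can be expanded in a series.

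In a dense network that expansion diverges, because the number of sensors per correlation area is unbounded. We split off a band-limited part of the field and bound its information using a trial matrix built from the deployment itself. The bound is exact for a triangular lattice of any orientation. The results are as follows.

1. Below a positive SNR threshold, the triangular lattice is optimal at every density.
2. At every SNR, it is optimal at all sufficiently high and all sufficiently low densities.
3. In these cases, every asymptotically optimal deployment is locally triangular around all but a vanishing fraction of its sensors.
4. For Whittle's field with diffusion rate $\alpha$, the largest information per unit area is asymptotic to $(\alpha/4)\sqrt{\pi\,\mathrm{SNR}\,\mu}$ as $\mu\to\infty$.

In the first three statements the density and SNR are fixed, and only the area tends to infinity.

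### B. Related Work

The criterion is that of maximum entropy sampling [2]. Its discrete form is NP-hard [3], and approximation algorithms for information-based placement were developed in [4]. Johnson, Moore and Ylvisaker [5] related it to maximin distance designs in the limit of vanishing correlation, with a fixed number of sensors. Künsch, Agrell and Hamprecht [6] found the best lattices for interpolation in limiting regimes, comparing lattices only.

Cohn and Kumar [7] conjectured that the triangular lattice minimizes all Gaussian pair energies. This was proved in [8], and uniqueness among periodic sets in [9]. We use [8] as an input. On its own, it controls only the first position-dependent term of the low-SNR expansion of the information.

The idea of paying for long-range terms with local defects and strain goes back to Theil [10]. Recent papers [11], [12] prove rigidity and exact crystallization for Coulomb-type models, and [12] also uses the isotropy of the triangular lattice below order six. Section III belongs to this line of work. To our knowledge, no exact maximizer of the information rate among all planar deployments was previously known for a Matérn field.

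### C. Notation and Organization

We identify $\mathbb R^2$ with $\mathbb C$ and write $\langle x\rangle=1+|x|$. The lattice $\Lambda=\mathbb Z+\mathbb Ze^{i\pi/3}$ has cell area $A=\sqrt3/2$. Its reciprocal lattice $\Lambda^*$ has minimal length $4\pi/\sqrt3$. Our Fourier convention is $g(x)=(2\pi)^{-2}\int\hat g(k)e^{ik\cdot x}dk$. The identity matrix is $\mathbf I$. Positive constants $c,C$ may change between occurrences.

Section II gives the model, Section III the geometric estimates, and Section IV the main theorem. Section V concludes. Proofs are in the appendices.

## II. Background and Signal Model

Let $X$ be a centered Gaussian field with covariance $K=s\kappa$, where

$$\kappa(x)=\frac{2^{1-\nu}}{\Gamma(\nu)}(\alpha|x|)^\nu\mathcal K_\nu(\alpha|x|),\qquad \nu,\alpha,s>0,$$

and $\mathcal K_\nu$ is the modified Bessel function. Whittle's field is $\nu=1$. Each sensor observes $X$ at its position in independent $\mathcal N(0,1)$ noise, so $s$ is the SNR. A finite set $P$ of sensors yields the mutual information

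$$I(P)=\tfrac12\log\det\big(\mathbf I+[K(x-y)]_{x,y\in P}\big).$$

At density $\mu$ the triangular lattice has spacing $d=(A\mu)^{-1/2}$. We take $d$ as the unit of length. Then $\alpha$ becomes $a=\alpha d$, and the spectral density is

$$f(k)=\varepsilon(|k|^2+a^2)^{-\beta},\qquad \beta=\nu+1,\qquad \varepsilon=4\pi\nu s\,a^{2\nu}.$$

**Definition 1 (Deployment).** A deployment is a family of finite sets $P_L\subset[0,L]^2$ with $N=|P_L|\sim L^2/A$ as $L\to\infty$.

For $P_L=\Lambda\cap[0,L]^2$, Szegő's theorem (compare [1, Sec. III]) gives $I(P_L)/N\to\mathcal I_\triangle$, where

$$\mathcal I_\triangle=\frac{A}{8\pi^2}\int_{\mathbb R^2/\Lambda^*}\log\Big(1+\frac1A\sum_{\lambda\in\Lambda^*}f(k+\lambda)\Big)dk.\tag{1}$$

**Definition 2 (Defects).** Let $\delta\le1/100$ be the absolute constant fixed in Appendix II. A point $x\in P$ is *regular* if exactly six other points lie within distance $3/2$ of it, and their distances $\ell_j$ and consecutive angles $\theta_j$ satisfy $|\ell_j-1|\le\delta$ and $|\theta_j-\pi/3|\le\delta$. For regular $x$, put

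$$q(x)=\sum_{j=1}^6\big[(\ell_j-1)^2+(\theta_j-\pi/3)^2\big].$$

Let $\operatorname{Def}(P)$ be the number of irregular points plus the sum of $q$ over the regular points.

**Theorem 1 (Universal optimality [8]).** For every $t>0$, among periodic planar sets of a given density, the triangular lattice minimizes the average over $x\in P$ of $\sum_{y\in P}e^{-t|x-y|^2}$.

## III. Many-Body Energies: Impact of Defects and Strain

In this section $P$ is periodic, with no nonzero period shorter than $1$. It has $n$ points in a period cell of area $AN_0$, and $\sum'$ denotes a sum over one period. We call $P$ *$M$-bounded* if every unit disc contains at most $M$ of its points, where $M\ge1$.

Let $\operatorname{ar}(x)$ be the area of the Voronoi cell of $x$. Put $q(x)=1+\operatorname{ar}(x)$ at irregular points, and define

$$\mathcal D(P)={\sum_x}'q(x)+|N_0-n|.$$

For a function $F(x_0,\dots,x_m)$ invariant under translations and rotations, put

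$$e_F=\sum_{\lambda_1,\dots,\lambda_m\in\Lambda}F(0,\lambda_1,\dots,\lambda_m),\qquad \Delta_F(P)={\sum_{x_0}}'\sum_{x_1,\dots,x_m\in P}F-ne_F .$$

Repeated points are allowed. A radial kernel $V$ is identified with $V(x_1-x_0)$ and given the norm

$$\|V\|=\sup_x\,\langle x\rangle^{15/2}\big(|V|+1_{|x|\ge1/2}(|\nabla V|+|\nabla^2V|)\big).$$

**Definition 3 (Size).** Fix a tree on $\{0,\dots,m\}$, and let $\omega$ be the product of $\langle x_i-x_j\rangle$ over its edges. We say that $F$ has *size* $b$ if:

- $|F|\le b\,\omega^{-15/2}$ everywhere;
- for each $\lambda\in\Lambda^{m+1}$, the map $u\mapsto F\big((\lambda_j+u(\lambda_j))_j\big)$, defined for $u:\Lambda\to\mathbb R^2$ with $\sup|u|\le1/10$, is $C^2$, and its first two derivatives in the supremum norm are at most $b\,\omega(\lambda)^{-15/2}$.

For example, a product of kernels $V_j$ along the edges has size $C^m\prod\|V_j\|$. A further *closing factor*, bounded by $b'$ together with the derivatives in question, multiplies the size by at most $Cb'$.

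**Lemma 1 (Many-body bound).** If $P$ is $M$-bounded and $F$ has size $b$, then $|\Delta_F(P)|\le(CM)^m\,b\,\mathcal D(P)$.

Fix a smooth radial cutoff $0\le\zeta\le1$ that equals $0$ for $|x|\le1.2$ and $1$ for $|x|\ge1.5$.

**Lemma 2 (Steep potentials).** There are absolute constants $\sigma\in(0.9,1)$ and $S_0$ with the following property. Let $V(r)$ decrease strictly to zero, and put $g=|V'(1)|$. Suppose that $V''\ge S|V'|$ on $[1/2,\infty)$ and $\|\zeta V\|\le g/S$ for some $S\ge S_0$. Then

$$V(\sigma)\ge cSg,\qquad \sum_{\lambda\in\Lambda\setminus0}V(\lambda)\le Cg,$$

and every $\sigma$-separated $P$ satisfies

$$\Delta_V(P)\ge cg\,\mathcal D(P)-Cg|N_0-n|.$$

**Lemma 3 (Gaussian mixtures).** There is an absolute constant $t_0$ with the following property. Let $V(x)=\int_0^\infty e^{-t|x|^2}m(t)\,dt$, where $m\ge0$ everywhere and $m\ge m_0$ on $[t_0,2t_0]$. Then every $P$ satisfies

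$$\Delta_V(P)\ge cm_0\,\mathcal D(P)-C\|V\|\,|N_0-n|.$$

*Proofs:* See Appendix II. All constants in these lemmas are absolute.

## IV. Sensor Networks: The Most Informative Deployment

**Theorem 2 (Optimal deployment).** For every $\nu>0$ there are $\varepsilon_0>0$ and $a_1<\infty$ with the following property. If $\varepsilon\le\varepsilon_0$ or $a\ge a_1$, then every deployment satisfies

$$I(P_L)\le N\,\mathcal I_\triangle-c\operatorname{Def}(P_L)+o(N),$$

where $c=c(\nu,a,s)>0$. In particular, the largest achievable information per sensor is exactly (1).

*Proof:* See Appendix I.

**Corollary 1.** If $s\le\varepsilon_0/(4\pi\nu a_1^{2\nu})$, the triangular lattice is optimal at every density. For arbitrary $s$, it is optimal at every density outside a compact subinterval of $(0,\infty)$.

*Proof:* In the first case, $a<a_1$ implies $\varepsilon\le\varepsilon_0$. In the second, $\varepsilon\to0$ as $\mu\to\infty$ and $a\to\infty$ as $\mu\to0$. ∎

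The next result returns to physical units.

**Corollary 2 (Dense networks).** Fix $\nu,\alpha,s$. As $\mu\to\infty$, the largest information per unit area is

$$\mu\,\mathcal I_\triangle\sim\frac{(4\pi\nu s\alpha^{2\nu}\mu)^{1/(\nu+1)}}{8\sin(\pi/(\nu+1))}.$$

Independent uniformly placed sensors attain this leading term in expectation. Their rate is nevertheless strictly below $\mathcal I_\triangle$ whenever Theorem 2 applies.

*Proof:* See Appendix I.

Thus random and regular networks obey the same density law for mutual information, in line with the conjecture of [1]. The law differs from the saturation stated in [1, Theorem 6], which concerns an autoregression refitted at each spacing. Here one continuous field is sampled at all spacings.

## V. Conclusion and Discussion

We have determined the largest information rate of a planar sensor network over a Matérn field, and the local structure of the networks attaining it, when $\varepsilon\le\varepsilon_0$ or $a\ge a_1$. By data processing, the upper bound also applies to any routing or fusion of the measurements.

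Intermediate densities at large SNR remain open, and we have not computed the thresholds numerically. The low-density case is independent of Theorem 1, while the other cases rely on it. We make no claim for Kullback–Leibler information or mean squared error.

## Appendix I

### Proof of Theorem 2

Extend $P=P_L$ periodically with period lattice $(L+\sqrt L)\mathbb Z^2$, and call the torus $\mathbb T$. Then $N_0=N+o(N)$. For a kernel $g$, let $g_P$ be the matrix of its periodization on one period of $P$.

Periodizing $K$ changes each entry by $O(e^{-c\sqrt L})$. The function $\log\det(\mathbf I+\cdot)$ is $1$-Lipschitz in trace norm on positive semidefinite matrices. Hence

$$J:=\log\det(\mathbf I+K_P)=2I(P_L)+o(1).$$

Put $J_\triangle=2\mathcal I_\triangle$. We will split $P$ into periodic sets $P'$ and $P''$, with $n$ and $n''$ points per period, and prove

$$J\le NJ_\triangle-c\,\mathcal D+o(N),\qquad \mathcal D:=\mathcal D(P').\tag{2}$$

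Since $n''=|N_0-n|+o(N)$, the deletion bound (13) in Appendix II gives $\operatorname{Def}(P_L)\le C\mathcal D+o(N)$. So (2) implies the theorem.

The set $P'$ will always have bounded local density. A trace of periodized matrices on $P'$ unfolds into a sum over tuples in the plane, with only the closing factor still periodized. Its nonzero translates contribute $o(N)$: tuples of diameter above $\sqrt L$ have total weight $o(N)$, and on the other tuples these translates sum to $o(1)$. Our series converge geometrically, uniformly in $L$, so we omit such terms.

**Case 1: $a$ is large and $s$ is arbitrary.**

Let $V=\kappa^2$ and $\gamma=s/(1+s)$. The function $|V'(r)|$ is proportional to $r^{2\nu}\mathcal K_\nu(ar)\mathcal K_{\nu-1}(ar)$. Since $\mathcal K'\le-\mathcal K$ for every real order, we have $V''\ge(2a-4\nu)|V'|$ on $[1/2,\infty)$. For large $a$, Bessel asymptotics give $g=|V'(1)|\ge e^{-2.1a}$ and $\|\zeta V\|\le e^{-2.3a}$. So Lemma 2 applies with $S=a$.

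Let $P'$ be a maximal $\sigma$-separated periodic subset of $P$. Each point of $P''$ is within $\sigma$ of a point of $P'$. Given that neighbor's measurement, its own measurement has variance at most $(1+s)(1-\gamma^2V(\sigma))+o(1)$. The chain rule gives

$$J\le N\log(1+s)+\log\det(\mathbf I+\gamma\tilde\kappa_{P'})-n''\gamma^2V(\sigma)+o(N).$$

Here $\tilde\kappa$ is $\kappa$ times a smooth cutoff equal to $0$ for $|x|\le0.8$ and $1$ for $|x|\ge0.9$. For large $a$, $\|\tilde\kappa\|\le e^{-0.75a}$.

Expand the logarithm, both for $P'$ and for $\Lambda$. The linear term vanishes. The quadratic term deviates from its lattice value by $-\gamma^2\Delta_V(P')/2$. By Lemma 1, the remaining terms deviate by at most $C\gamma^2e^{-2.25a}\mathcal D$. Also $J_\triangle\ge\log(1+s)-C\gamma^2g$. Lemma 2 now yields

$$J-NJ_\triangle\le-\gamma^2g\big[(c-Ce^{-0.15a})\mathcal D+(ca-C)n''\big]+o(N).$$

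This proves (2) for $a\ge a_1(\nu)$.

In the remaining cases, partition $\mathbb T$ into equal squares with side in $[1/2,1]$. Let $P''$ consist of all points in squares containing more than $M$ points. Then $P'$ is $CM$-bounded.

**Case 2: $a\in[a_0,a_1]$ and $s$ is small.**

Here $a_0>0$ is any fixed number, and constants may depend on it. The kernel $\kappa$ is a Gaussian mixture with density

$$\frac{(a^2/4)^\nu}{\Gamma(\nu)}\,t^{-\nu-1}e^{-a^2/4t}.$$

Therefore Lemma 3 applies to $\kappa^2$, uniformly in $a$.

Split each crowded square into groups of between $M$ and $2M$ points. We have $\kappa\ge c$ within a square, and $\log(1+x)\le x-x^2/4$ on $[0,1]$. If $sM\le1/4$, the log-determinant of a group is thus at most $s-cMs^2+o(1)$ per point.

Apply Fischer's determinant inequality to $P'$ and these groups. Expand the determinant of $P'$, using Lemma 3 for the quadratic term and Lemma 1 for the higher terms. Since $J_\triangle\ge s-Cs^2$,

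$$J-NJ_\triangle\le-s^2\big[(c-CM^3s)\mathcal D+(cM-C)n''\big]+o(N).$$

Choose $M$ large and then $s$ small.

**Case 3: $a$ and $\varepsilon$ are small.**

This case fixes $a_0$. On $[a_0,a_1]$, small $\varepsilon$ forces small $s$, so the three cases cover the theorem.

*Step 1: Splitting the field.* Fix a smooth radial $0\le\chi\le1$ equal to $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. For $\tau\ge1$, put

$$\hat h_0=\int_0^\tau\phi\,du,\qquad \hat h_1=(1-\chi)\int_\tau^\infty\phi\,du,\qquad f_0=\varepsilon\chi\int_\tau^\infty\phi\,du,$$

where $\phi=u^{\beta-1}e^{-u(|k|^2+a^2)}/\Gamma(\beta)$. With $h=h_0+h_1$, we have $f=\varepsilon\hat h+f_0$, and both terms are nonnegative.

Uniformly in $a\le1$,

$$\|h_0\|\le C\tau^{\nu+4},\qquad \|h_1\|\le Ce^{-\tau/2},\qquad h_0(x)\ge c\ \text{ for }|x|\le\sqrt2.\tag{3}$$

Moreover, $h_0$ satisfies Lemma 3 with $m_0\ge c$.

Set $M=\lceil\tau^{\nu+5}\rceil$. Below, $c$ and $C$ depend only on $\nu$, while $C_*$ may also depend on $\tau$. The letter $\eta$ denotes any bound tending to zero as $(a,\varepsilon)\to(0,0)$ with $\tau$ fixed. We always let $L\to\infty$ first. The norm of $h$ remains at most $C_*$ if its weight $15/2$ is replaced by $22$.

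Define

$$p(k)=\Big(A+\varepsilon\sum_{\lambda\in\Lambda^*}\hat h(k+\lambda)\Big)^{-1},$$

and let $p_0$ be its Taylor polynomial of degree five at $0$. A polynomial of degree below six that is invariant under rotation by $\pi/3$ is radial, so $p_0$ is radial. The coefficients of $p_0-1/A$ are at most $C_*\varepsilon$. Put

$$w=\frac{f_0}{1+f_0p_0},\qquad \hat W=w,\qquad W_0=W(0).$$

*Step 2: Estimates on $W$.* We claim that

$$\varepsilon\le\eta W_0,\qquad \int|k|\,w\,dk\le\eta W_0,\qquad |\nabla^lW(x)|\le\eta\langle x\rangle^{-15/2}\quad(6\le l\le14).\tag{4}$$

The pointwise limit of $w/\varepsilon$ is comparable to $|k|^{-2\beta}$ near $0$ and is not integrable. Fatou's lemma gives the first bound. Outside any fixed neighborhood of $0$, the integral of $w$ is $O(\varepsilon)$. This gives the second.

For $l\le8$ and $|k|\le2$ we have $|\nabla^lf_0|\le C_*|k|^{-l}f$ and $1+f\le C_*(1+f_0p_0)$. Hence

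$$|\nabla^lw|\le C_*|k|^{-l}\min(1,\varepsilon|k|^{-2\beta}).$$

Decompose $w$ smoothly into pieces with $|k|\asymp2^{-j}$, $j\ge0$, and integrate by parts. For $6\le l\le14$, the $j$th piece contributes to $|\nabla^lW(x)|$ at most

$$C_*2^{-8j}\min(1,\varepsilon4^{\beta j})\langle2^{-j}x\rangle^{-15/2}\le C_*2^{-j/2}\min(1,\varepsilon4^{\beta j})\langle x\rangle^{-15/2}.$$

Summing proves the third bound. The last two bounds in (4) also hold for the multiplier $w^2p_0$, with the same $W_0$.

*Step 3: A bound that is exact on the lattice.* Index columns by the frequencies of $\mathbb T$ with $|k|<2$. Let $\tilde\Phi_{xk}=|\mathbb T|^{-1/2}e^{ik\cdot x}$ for $x\in P$, and let $\Phi$ be its restriction to $P'$. Functions of $k$ act as diagonal matrices. Put

$$G=(\mathbf I+\varepsilon h_{P'})^{-1},\qquad B=w^{1/2}(\Phi^*G\Phi-p_0)w^{1/2},$$

and define $\tilde G,\tilde B$ in the same way from $P$. Since $K_P=\varepsilon h_P+\tilde\Phi f_0\tilde\Phi^*$, the determinant lemma gives

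$$J=\log\det(\mathbf I+\varepsilon h_P)+\sum_k\log(1+f_0p_0)+\log\det(\mathbf I+\tilde B),\tag{5}$$

where $\mathbf I+\tilde B$ is positive definite.

Let $G(x,y)$ be the inverse of $\mathbf I+\varepsilon h$ on the infinite set $P'$, defined by its Neumann series. Its periodization is $G$. With $\rho(z)=e^{iz}-\sum_{j\le5}(iz)^j/j!$, define

$$\Psi_{xk}=\Phi_{xk}\sum_{y\in P'}G(x,y)\,\rho(k\cdot(y-x)),$$

$$E=w^{1/2}\Phi^*\Psi w^{1/2},\qquad R=\Psi w\Phi^*.$$

The matrix $R$ is the periodization of

$$R(x,z)=\sum_yG(x,y)\,(\rho_{y-x}W)(x-z),$$

where

$$\rho_vW(x)=\frac1{5!}\int_0^1(1-u)^5(v\cdot\nabla)^6W(x+uv)\,du.$$

By (4), $\rho_vW(x)$ and its first two derivatives in $(x,v)$ are bounded by each of

$$\eta\langle v\rangle^{14}\langle x\rangle^{-15/2}\qquad\text{and}\qquad\eta W_0\langle v\rangle^6.\tag{6}$$

Since $\rho_0W=0$, every surviving term in the series for $R$ contains a factor $\varepsilon h$. The decay of $h$ absorbs the powers of $\langle v\rangle$. Thus

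$$|R(x,z)|\le\varepsilon\eta\langle x-z\rangle^{-15/2}\qquad(x\in P',\ z\in\mathbb R^2).\tag{7}$$

The matrices $E$ and $R$ have the same nonzero eigenvalues. By (7), the power series $U=(\mathbf I+E)^{-1/2}$ therefore converges. Apply $\log\det Y\le\operatorname{tr}(Y-\mathbf I)$ to $Y=U(\mathbf I+\tilde B)U^*$. This gives

$$\log\det(\mathbf I+\tilde B)\le\mathcal L(\tilde B):=\operatorname{tr}\big[U(\mathbf I+\tilde B)U^*-\mathbf I\big]+\operatorname{Re}\operatorname{tr}\log(\mathbf I+E).\tag{8}$$

Suppose that $P=P'=\Lambda$ on a torus $\mathbb R^2/\ell\Lambda$, with $\ell$ an integer. Distinct frequencies in the band are not congruent modulo $\Lambda^*$. It follows that $E=B=w(p-p_0)$, so (8) is an equality.

*Step 4: Expanding the bound on $P'$.* Let

$$\mathcal U=\log\det(\mathbf I+\varepsilon h_{P'})+\sum_k\log(1+f_0p_0)+\mathcal L(B).$$

With $Z=U-\mathbf I$,

$$\mathcal L(B)=\operatorname{tr}B+\operatorname{Re}\operatorname{tr}[2Z+\log(\mathbf I+E)]+2\operatorname{Re}\operatorname{tr}(ZB)+\operatorname{tr}[Z(\mathbf I+B)Z^*].$$

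The first term is $\operatorname{tr}(GW_{P'})-\sum_kwp_0$. The second has no term linear in $E$. All terms after the first are therefore sums, with bounded coefficients, of the following traces:

$$\begin{aligned}
\operatorname{tr}E^m&=\operatorname{tr}R^m &&(m\ge2),\\
\operatorname{tr}(E^mB)&=\operatorname{tr}(R^mGW_{P'})-\operatorname{tr}(R^{m-1}\Psi w^2p_0\Phi^*)&&(m\ge1),\\
\operatorname{tr}[E^m(\mathbf I+B)E^{*l}]&=\operatorname{tr}\big(R^{m-1}[RGR^*+\Psi(w-w^2p_0)\Psi^*]R^{*(l-1)}W_{P'}\big)&&(m,l\ge1).
\end{aligned}$$

Expand every $G$ in its Neumann series. Each trace becomes a sum of functions $F$ as in Definition 3. They are rotation invariant because $h$, $w$ and $p_0$ are radial. The tree consists of the cycle of the trace with its last factor removed, together with the chains of $h$ arising from each $\Psi$.

We bound the sum of their sizes, including the factors $(CM)^m$ of Lemma 1.

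- Each $R$ or $R^*$ inside the tree contributes $\varepsilon\eta$, by the first bound in (6).
- So does $\Psi(w-w^2p_0)\Psi^*$. It contains two Taylor remainders, and (4) applies with $12\le l\le14$.
- Each $G$ contributes at most $C$.
- A closing factor $W$ contributes $CW_0$.
- A closing factor $R$ or $\Psi w^2p_0\Phi^*$ contributes $\varepsilon\eta W_0$, by the second bound in (6).

The total is at most $\varepsilon\eta W_0$.

By (4), the same bound holds for the terms of order at least two in $\varepsilon h$ in $\log\det(\mathbf I+\varepsilon h_{P'})$ and $\operatorname{tr}(GW_{P'})$. It also holds for the pair kernel $\varepsilon h\,(W-W_0)$. The only interaction left is $-\varepsilon W_0h$. Lemma 1 gives

$$\mathcal U=N_0u_0+n\big(\varepsilon h(0)+W_0-e_*\big)-\varepsilon W_0\big[\Delta_h(P')+O(\eta\mathcal D)\big]+o(N).\tag{9}$$

Here $u_0=A(2\pi)^{-2}\int[\log(1+f_0p_0)-wp_0]\,dk$. The number $e_*$ collects the lattice values of the interactions. It is independent of $P$ and satisfies $|e_*|\le\varepsilon W_0(C\|h\|+\eta)$.

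The same calculation applies to $\Lambda$ on $\mathbb R^2/\ell\Lambda$, where (8) is exact and $\mathcal D=0$. Letting $\ell\to\infty$ shows that

$$J_\triangle=u_0+\varepsilon h(0)+W_0-e_*.\tag{10}$$

*Step 5: The crowded points.* We have

$$\mathcal L(\tilde B)-\mathcal L(B)=\operatorname{tr}[(\tilde G-G\oplus0)\Omega],\qquad \Omega=\tilde\Phi w^{1/2}U^*Uw^{1/2}\tilde\Phi^*\succeq0.$$

The matrix $\Omega-W_P$ is a sum, with bounded coefficients, of products $R^{*l}WR^m$ with $l+m\ge1$. Their inner indices lie in $P'$ and their outer indices lie in $P$. By (7), its entries are at most $\varepsilon\eta W_0$. Together with (4), this gives

$$\Omega_{xx}\le W_0(1+\varepsilon\eta)+o(1),\qquad|\Omega_{xy}|\le2W_0,\qquad|\Omega_{xy}-W_0|\le\eta W_0\langle x-y\rangle.$$

Put $H=\varepsilon h_P\succeq0$. For every real symmetric $Q$,

$$\tilde G\preceq\hat G:=\mathbf I-HQ-QH+Q(H+H^2)Q,$$

because the difference is $(Q-\tilde G)(H+H^2)(Q-\tilde G)$.

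Let $b_x=1$ on $P'$. For $x\in P''$, let $b_x$ be $M$ divided by the number of points in its square. Every square then has total weight at most $M$. Take $Q=G\oplus\operatorname{diag}(b_x)_{x\in P''}$.

Setting to zero the entries of $H$ with an index in $P''$ turns $\hat G$ into $G\oplus\mathbf I$. The part of $\hat G-G\oplus\mathbf I$ that is linear in $\varepsilon$ therefore has entries $-H_{xy}b_{xy}$, where

$$b_{xy}=(b_x+b_y-b_xb_y)\,1_{(x,y)\notin P'\times P'}.$$

The entries of the remainder have absolute sum at most $C_*\varepsilon^2n''$. To see this, fix in each product an index belonging to $P''$, choosing the unweighted one if there is one. Sum over the other indices using $\sup_x\sum_yb_y|h(x-y)|\le C_*$.

Pairs in the same square give ${\sum_x}'\sum_yb_{xy}h_0(x-y)\ge cMn''$. Also ${\sum_x}'\sum_yb_{xy}\langle x-y\rangle^{-6}\le CMn''$. Consequently,

$$\mathcal L(\tilde B)-\mathcal L(B)\le n''W_0\big[1-\varepsilon(cM-CM\|h_1\|-\eta)\big]+o(N).\tag{11}$$

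*Step 6: Conclusion.* By Fischer's inequality, adding $P''$ increases $\log\det(\mathbf I+\varepsilon h_{P'})$ by at most $n''\varepsilon h(0)+o(N)$. Combine this with (5) and (8)–(11). Apply Lemma 3 to $h_0$ and Lemma 1 to $h_1$. The result is

$$\frac{J-NJ_\triangle}{\varepsilon W_0}\le-\big(c-CM\|h_1\|-\eta\big)\mathcal D-\big(cM-C\|h_0\|-CM\|h_1\|-\eta\big)n''+o(N).$$

By (3) and the choice of $M$, both brackets are positive if we take $\tau$ large and then $a,\varepsilon$ small. This proves (2). ∎

### Proof of Corollary 2

On the Voronoi cell of $\Lambda^*$, the aliased terms in (1) total $O(\varepsilon)$. Hence

$$\mathcal I_\triangle=\frac{A}{8\pi^2}\int_{\mathbb R^2}\log(1+f/A)\,dk+O(\varepsilon).$$

Rescale $k$ by $\varepsilon^{1/(2\beta)}$, which is much larger than $a$. The stated asymptotic follows from $\int_0^\infty\log(1+u^{-\beta})\,du=\pi/\sin(\pi/\beta)$.

For random sensors we may work on the torus of side $L$, since deleting a boundary strip of width $\sqrt L$ changes the expected information by $o(N)$. Fix $b>0$. Replace $f$ by $\min(f,b)$ on $|k|\le b\varepsilon^{1/(2\beta)}$ and by zero elsewhere. This lowers the information and leaves $D=O(b^2\varepsilon^{1/\beta}N)$ frequencies.

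On these frequencies, $\tilde\Phi^*\tilde\Phi$ has diagonal $N/L^2$. Its off-diagonal entries have mean square $N/L^4$. The expected trace norm of its off-diagonal part is thus $O(D^{3/2}N^{-1/2})=o(\varepsilon^{1/\beta})N$. Apply the trace norm Lipschitz bound, let $\varepsilon\to0$, and then let $b\to\infty$. This gives the same leading term.

Finally, a positive expected fraction of random sensors have no neighbor within distance $3/2$. Theorem 2 then gives a strict loss. ∎

## Appendix II

We begin with three geometric facts.

*Regular cells.* The Voronoi cell of a regular point is determined by its six neighbors. Its area equals $\frac14\sum\tan(\theta_j/2)$ when all $\ell_j=1$. At the regular hexagon, its derivative in each $\ell_j$ is $1/(2\sqrt3)$. Since $\sum\theta_j=2\pi$, Taylor's theorem and the strict convexity of the tangent give

$$c_0\sum(\theta_j-\tfrac\pi3)^2-C_0\sum(\ell_j-1)^2\le\operatorname{ar}(x)-A-\frac{\sum(\ell_j-1)}{2\sqrt3}\le C_0q(x).\tag{12}$$

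The constants are independent of $\delta$ when $\delta$ is small. Fix such a $\delta$ with $1/(4\delta)\ge2\sqrt3C_0+1$.

*Irregular cells.* There are $\sigma\in(0.9,1)$ and $c_1>0$ such that every irregular point of a $\sigma$-separated set has $\operatorname{ar}(x)\ge A+c_1$.

We recall the classical argument [13]. In a $1$-separated set, the bisectors cut disjoint caps from the disc of radius $1/\sqrt3$ about $x$. Each cap has angle $\varphi\le\pi/3$ and area $(\varphi-\sin\varphi)/6$. Since $1-\sin\varphi/\varphi$ is increasing, the remaining area is at least $A$. Equality requires six neighbors forming a regular unit hexagon, and then all other points are at distance at least $\sqrt3$. Compactness as $\sigma\to1$ proves the claim.

*Deletion.* If $P'\subset P$ has $n'$ points per period, then

$$\mathcal D(P)\le C\big(\mathcal D(P')+n-n'\big).\tag{13}$$

Indeed, regular points are $(1-\delta)$-separated, so each added point affects at most $C$ of them. The other regular points keep their cells and their values of $q$. The remaining area is at most the irregular area of $P'$ plus $C(n-n')$.

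### Proof of Lemma 1

Write $\mathcal D=\mathcal D(P)$. A *flag* $\xi=(x,x')$ is a regular point together with one of its six neighbors. Flags are counted modulo periods.

Let $e(\xi)$ denote either the deviation of the flag's length from $1$ or the deviation of the following angle from $\pi/3$. In both cases,

$$\sum_\xi e(\xi)^2\le\mathcal D,\qquad\Big|\sum_\xi e(\xi)\Big|\le C\mathcal D.\tag{14}$$

For angles, the second sum is zero. For lengths, sum (12) and use $\sum'(\operatorname{ar}(x)-A)=A(N_0-n)$.

*Charts.* Move $P$ rigidly so that $x=0$ and $x'$ lies on the positive real axis. Let $H_r$ be the ball of integer radius $r$ about $0$ in the nearest-neighbor graph of $\Lambda$. Call $\xi$ *$r$-good* if, for each $\lambda\in H_r$, there is a regular point $\lambda+u_\xi(\lambda)$ of $P$ with $|u_\xi(\lambda)|\le1/10$. Every flag is $0$-good.

These chart points are unique. They include every point of $P$ within distance $\sqrt3r/2$ of $x$. Indeed, such a point is within $0.7$ of a chart point, and so equals it.

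There are two injective operations on flags: rotating to the next neighbor, and reversing a flag whose endpoint is regular. Fix a shortest lattice path from $0$ to $\lambda\in H_r$. Chart edges deviate in direction from lattice edges by less than $12^\circ$. The $j$th edge of the image path is therefore $T_j\xi$, where $T_j$ is a word of length $O(j)$ in these two operations and depends only on the path. Thus

$$\lambda+u_\xi(\lambda)=\sum_j\ell_j\,e^{i(\varphi_j+\vartheta_j)}.\tag{15}$$

Here $\ell_j$ is the length of $T_j\xi$, $\varphi_j$ is the lattice direction, and $\vartheta_j$ is a sum of $O(j)$ angle deviations along the path.

Let $Q_r(x)=\sum_{|y-x|\le2r}q(y)$. By the Cauchy–Schwarz inequality,

$$\vartheta_j^2\le CrQ_r(x),\qquad|u_\xi(\lambda)|^2\le Cr^3Q_r(x).$$

If $\xi$ is only $(r-1)$-good, the same words define candidate points for $H_r$, and these obey the same bound. If $r^3Q_r(x)\le c$, they are regular and within $1/10$ of their lattice sites. By induction, $r^3Q_r(x)\le c$ implies that $\xi$ is $r$-good.

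Regular points are separated, so $\sum_\xi Q_r(x)\le Cr^2\mathcal D$. For $r\ge1$ we obtain

$$\#\{\xi\text{ not }r\text{-good}\}\le Cr^5\mathcal D,\qquad\sum_{\xi\ r\text{-good}}\max_{H_r}|u_\xi|^2\le Cr^5\mathcal D.\tag{16}$$

*Cancellation at first order.* Linearize (15). This writes $u_\xi(\lambda)$ as a sum of $O(r^2)$ terms $e(T\xi)$ with fixed coefficients of modulus one, plus an error $O(r^2Q_r(x))$.

Each word $T$ is injective. By (16), its image of the $r$-good flags omits at most $Cr^5\mathcal D$ flags. Then (14) and the Cauchy–Schwarz inequality bound $|\sum_{r\text{-good}}e(T\xi)|$ by $Cr^{5/2}\mathcal D$. Hence

$$\max_{\lambda\in H_r}\Big|\sum_{\xi\ r\text{-good}}u_\xi(\lambda)\Big|\le Cr^5\mathcal D.\tag{17}$$

*Summation.* For fixed $x_0$, the sum of $\omega^{-9/4}$ over tuples is at most $(CM)^m$. Irregular points $x_0$ therefore contribute at most $(CM)^mb\mathcal D$ to $\Delta_F$.

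At a regular point $x_0$, average over its six flags. Let $r(\xi)$ be the supremum of the radii for which $\xi$ is good. Tuples of $P$ or $\Lambda$ that leave this chart have $\omega\ge c\langle r(\xi)\rangle$. They contribute at most $(CM)^mb\langle r(\xi)\rangle^{-21/4}$. By (16), summed over dyadic radii, their total is at most $(CM)^mb\mathcal D$.

Finally, fix a lattice tuple $\lambda$ rooted at $0$, and let $r\le C\omega(\lambda)$ be its largest graph distance from $0$. If $r=0$, it contributes nothing. Otherwise, Taylor's theorem with (16) and (17) gives

$$\Big|\sum_{\xi\ r\text{-good}}\big[F(\lambda+u_\xi(\lambda))-F(\lambda)\big]\Big|\le Cb\,\omega(\lambda)^{-5/2}\mathcal D.$$

The sum over $\lambda$ is at most $C^mb\mathcal D$. ∎

### Proof of Lemma 2

The differential inequality gives $|V'(1+u)|\le ge^{-Su}$ for $u\ge0$, and $|V'(1-u)|\ge ge^{Su}$ for $0\le u\le1/2$. Integrating yields $V(1)\le g/S$ and $V(\sigma)\ge cSg$. The bound on $\sum_{\lambda\ne0}V(\lambda)$ then follows from the hypothesis on $\zeta V$.

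For $S\ge1/\delta$, integration also gives

$$V(\ell)\ge V(1)-g(\ell-1)+\frac{g(\ell-1)^2}{4\delta}\qquad(|\ell-1|\le\delta).$$

At each point $x$, consider

$$\sum_{y\ne x}\big((1-\zeta)V\big)(x-y)-6V(1)+2\sqrt3\,g\,(\operatorname{ar}(x)-A).$$

At a regular point this is at least $cg\,q(x)$, by (12) and the choice of $\delta$. At an irregular point the same bound holds for large $S$, because $\operatorname{ar}(x)\ge A+c_1$.

Sum over one period. The area terms total $3g(N_0-n)$. Lemma 1 gives $|\Delta_{\zeta V}(P)|\le Cg\mathcal D(P)/S$, which is absorbed for large $S$. ∎

### Proof of Lemma 3

For large $t_0$ and $t\in[t_0,2t_0]$, the kernel $V_t=e^{-t|x|^2}$ satisfies Lemma 2 with $S=t/2$. Indeed, $g=2te^{-t}$ and $\|\zeta V_t\|\le Ct^2e^{-1.44t}$.

Let $P'$ be a maximal $\sigma$-separated periodic subset of $P$, with $n'$ points per period. Each deleted point is within $\sigma$ of $P'$. Therefore

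$$\begin{aligned}
\Delta_{V_t}(P)&\ge\Delta_{V_t}(P')+(n-n')(cS-C)g\\
&\ge cg\big(\mathcal D(P')+n-n'\big)-Cg|N_0-n|,
\end{aligned}$$

provided $t_0$ is large enough. Fix such a $t_0$. By (13), the lemma holds for $m_0\int_{t_0}^{2t_0}V_t\,dt$.

The remainder $\tilde V$ is a nonnegative Gaussian mixture. Since $m_0t_0\le V(0)$, we have $\|\tilde V\|\le C\|V\|$. Put $\theta=n/N_0$. Theorem 1 gives

$$\Delta_{\tilde V}(P)\ge n\sum_{\lambda\in\Lambda}\big[\tilde V(\lambda/\sqrt\theta)-\tilde V(\lambda)\big].$$

For $\theta\ge1$ this is nonnegative. For $1/2\le\theta<1$ it is at least $-C\|V\|(N_0-n)$, by the mean value theorem. For $\theta<1/2$ the same bound follows from $\tilde V\ge0$ and $n\le N_0-n$. The case of empty $P$ is immediate. ∎
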